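\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\usepackage{algorithmic}
\usepackage{algorithm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\S{\mathcal{S}}

\begin{document}

\title{A Short Proof of the Optimality of\\ Sequential Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Malloy and Nowak: to locate $s$ components with distribution $P_1$ among many with distribution $P_0$, a coordinate-wise procedure needs about $\log(s)/D(P_0\|P_1)$ samples per component, and \emph{Sequential Thresholding} attains this rate. The analysis of the procedure rests on one pointwise inequality. The chance that a step discards a signal is at most the likelihood ratio of any block of samples that reaches the threshold. Averaging a small power of this inequality gives the optimal rate, with no estimate of the thresholds and no variance assumption. A second moment gives the finite sample guarantee. The lower bound follows, with a better constant, from Jensen's inequality applied to the expected number of mistakes. Two of the published statements need a small correction, one for rounding and one at the critical rate, and we show that these corrections cannot be omitted.
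\end{abstract}

\section{Introduction}
Many searches must pick a few unusual items out of a long list by measuring the items one at a time. In the standard model there is an unknown set $\S\subset\{1,\dots,n\}$ of size $s$, and component $i$ yields independent samples
\begin{equation}\label{eqn:model}
Y_{i,j}\sim\begin{cases}P_0 & i\notin\S\\ P_1 & i\in\S\end{cases}
\qquad j=1,2,\dots
\end{equation}
The task is to find $\S$ exactly, using on average $m$ samples per component.

If the sample sizes are fixed beforehand, $m$ must be of order $\log n$. Malloy and Nowak \cite{MN14} showed that for sequential coordinate-wise sampling the critical value is $\log(s)/D(P_0\|P_1)$. Their main theorem is that an elimination scheme, Sequential Thresholding, attains this value. It consists of a performance guarantee \cite[Thm.~5, Cor.~2]{MN14} and a matching lower bound \cite[Thm.~1, Cor.~1]{MN14}. We prove both parts from first principles.

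\subsection{Main Contributions}
The contributions are \emph{1)} an analysis of the unmodified procedure of \cite{MN14} in which the asymptotic and finite sample guarantees are two averages of the same inequality, \emph{2)} a proof of the lower bound that estimates a single expectation, and \emph{3)} two corrections to the published statements. Table~\ref{table1} matches the results with those of \cite{MN14}. The comparison theorems of \cite{MN14}, on fixed sample sizes and on the sequential probability ratio test, are not needed and are not treated.

\begin{table}[ht!]
\caption{Correspondence with the results of Malloy and Nowak}
\label{table1}
\centering
\begin{tabular}{p{1.1cm}|p{1.5cm}|p{4.7cm}}
\hline\hline
In \cite{MN14} & Here & Difference\\ \hline
Thm.~1 & Thm.~\ref{thm:LB} & constant $4$ improved to $2$\\ \hline
Cor.~1 & Cor.~\ref{cor:LB} & strict inequality; stronger conclusion\\ \hline
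Thm.~5 & Thm.~\ref{thm:ST}(b), Cor.~\ref{cor:cn} & same constant $c_n$; rounding of the block lengths accounted for\\ \hline
Cor.~2 & Thm.~\ref{thm:ST}(a), Cor.~\ref{cor:ST} & no variance assumption; extends to all $s\to\infty$ with $s/n\to0$\\ \hline
\end{tabular}
\end{table}

Thm.~1 and Cor.~2 of \cite{MN14} follow exactly as printed. The other two statements are false as printed, as Sec.~\ref{sec:corr} shows. Cor.~1 fails at the critical rate itself, and Thm.~5 overlooks a floor function. We prove Thm.~5 with its original constant whenever the block lengths need no rounding, and in spite of rounding once $s$ exceeds an explicit bound. In all cases it holds after one sample is added to the first block.

\subsection{Motivation}
The thresholds of the procedure are null quantiles, which have no convenient formula, and most of the original proof is spent locating them. It bounds the miss probability in terms of a threshold, gives each threshold a slack variable, finds the admissible slacks, and makes them uniform over the steps. The resulting exponent depends on $m$, so it is compared with a second exponent $c_n$ that does not. The optimal rate emerges as the limit of $c_n$.

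None of these steps is needed to obtain the rate. In the inequality (\ref{eqn:key}) below the threshold has already disappeared. A small power of the likelihood ratio factors over the samples, so the miss probabilities are at once dominated by a geometric series. The constant $c_n$ appears here only for comparison with the published statement.

The original lower bound treats the two error probabilities separately, through two sample size inequalities of Wald, entropy estimates, and a case analysis on which probability is larger. Working with the expected number of mistakes removes these steps.

\subsection{Related Work}
Sequential Thresholding was introduced in \cite{MN11a} and is related to Distilled Sensing \cite{HCN}. The analysis in \cite{MN11b} is short, but it quotes the Chernoff--Stein lemma and loses an additive term of order $\log\log n$. The growing block lengths that remove this loss are due to \cite{MN14}. So are the budget count, union bound and geometric sum in Appendix~\ref{app:ST}. The strict form of the asymptotic lower bound was stated in \cite{MN11b}.

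The closest later work is that of Xing and Fellouris \cite{XF}, who revisit Sequential Thresholding within a general theory of multistage tests and assume only finite divergences. Their basic tool is a bound on fixed sample sizes, expressed through two large deviation rate functions and the inverse of their ratio. The present proof needs no rate functions. In view of \cite{XF}, we claim no priority for weakening the variance or sparsity assumptions.

The tools we use are classical, and the contribution is the shorter route through them. Fractional moments of the likelihood ratio go back to Chernoff \cite{Chernoff}; a closely related finite sample estimate for a single test appears in \cite{BVE}. The second moment estimate is a form of the Chebyshev argument for Stein's lemma, which \cite{MN14} also uses. The inequality behind Thm.~\ref{thm:LB} is a weighted bound of the type found in \cite{Kailath,BH}. Its proof combines the harmonic mean familiar from nearest neighbor classification \cite{CH} with the double use of Jensen's inequality by Bretagnolle and Huber (see \cite{Canonne}). Castro \cite{Castro} applied the unweighted bound to Gaussian adaptive sensing, without a coordinate-wise restriction.

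\subsection{Organization}
Sec.~\ref{sec:form} fixes notation. Sec.~\ref{sec:limits} gives the lower bound, and Sec.~\ref{sec:ST} describes the procedure and its guarantees. The two theorems are proved in the appendices.

\section{Problem Formulation}\label{sec:form}
As in \cite{MN14}, we take $1\le s\le n/2$, all samples in (\ref{eqn:model}) are independent, and $P_0$ and $P_1$ are densities with a common support. Write $\P_h$ and $\E_h$ for probability and expectation when the samples $Y_1,Y_2,\dots$ of a single component follow $P_h$. Set
\[
Z_j=\log\frac{P_1(Y_j)}{P_0(Y_j)},\qquad L^{(\ell)}=Z_1+\dots+Z_\ell,
\]
and
\begin{align*}
D_0&=D(P_0\|P_1)=-\E_0Z_1, & \sigma^2&=\mathrm{var}_0(Z_1),\\
D_1&=D(P_1\|P_0)=\E_1Z_1, & D_{\mathrm{KL}}&=\max\{D_0,D_1\}.
\end{align*}
We assume $0<D_0<\infty$. The quantities $D_1$ and $\sigma$ are assumed finite only in the assertions that involve them. Limits are taken as $n\to\infty$ with $P_0$ and $P_1$ fixed.

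\begin{definition}\emph{Uniform coordinate-wise procedure.}
A single rule is applied separately to every component. It reads samples up to a stopping time $N$, and decides from $Y_1,\dots,Y_N$ whether to put the component in the estimate $\hat\S$.
\end{definition}

The family wise error rate is $\P_e=\P(\hat\S\ne\S)$. A procedure has budget $m$ if
\begin{equation}\label{eqn:budget}
(n-s)\,\E_0N+s\,\E_1N\le nm.
\end{equation}
In particular, $N$ is then almost surely finite under both distributions.

We use two identities of Wald \cite{Wald}. For any nonnegative function $W$ of $Y_1,\dots,Y_N$,
\begin{equation}\label{eqn:wald}
\E_1W=\E_0\big[We^{L^{(N)}}\big],\qquad \E_0L^{(N)}=-D_0\,\E_0N.
\end{equation}
The first is the definition of the likelihood ratio, summed over the events $\{N=\ell\}$. The second holds because $L^{(N)}=\sum_jZ_j\1\{N\ge j\}$ and $Z_j$ is independent of $\{N\ge j\}$.

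\section{Limits of Reliable Recovery}\label{sec:limits}
The first theorem shows that the error rate cannot be small unless both kinds of component are sampled often enough.

\begin{thm}\label{thm:LB}\emph{Finite sample lower bound.}
Every uniform coordinate-wise procedure with budget $m$ satisfies, for $h=0,1$,
\begin{equation}\label{eqn:LB}
\P_e\ge1-\exp\left(-\frac{s(n-s)}{n}\,e^{-D_h\E_hN}\right).
\end{equation}
In particular, $\P_e\ge1-e^{-\delta}$ whenever $\delta>0$ and
\[
m\le\frac{\log s+\log\frac1{2\delta}}{D_{\mathrm{KL}}}.
\]
\end{thm}
\begin{proof}
The proof is in Appendix~\ref{app:LB}.
\end{proof}

In a sparse problem the budget effectively constrains the null components, so only $D_0$ matters.

\begin{cor}\label{cor:LB}\emph{Failure below the critical rate.}
Suppose $s\ge2$, $s/n\to0$ and $\limsup m/\log s<1/D_0$. Then every uniform coordinate-wise procedure has $\liminf\P_e\ge1-1/e$. If also $s\to\infty$, then $\P_e\to1$.
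\end{cor}
\begin{proof}
By (\ref{eqn:budget}), $\E_0N\le mn/(n-s)$. Hence $D_0\E_0N\le(1-\eta)\log s$ for some $\eta>0$ and all large $n$. Now (\ref{eqn:LB}) gives $\P_e\ge1-\exp(-(1-s/n)s^\eta)$.
\end{proof}

\section{Sequential Thresholding}\label{sec:ST}
At each step the procedure takes a fresh block of samples from every surviving component, and drops the components whose statistic does not exceed a null quantile. We first show the idea of the proof on one Gaussian block.

\subsection{Example of a Single Step}
Let $P_0=\mathcal N(0,1)$ and $P_1=\mathcal N(\theta,1)$ with $\theta>0$. Drop a component if the sum of $\ell$ samples is at most zero, and let $b$ be the probability that this happens to a signal. Then $b$ is the null integral of the likelihood ratio over the dropped blocks. It is therefore at most the likelihood ratio of any block with nonnegative sum, and such blocks have null probability $1/2$. Averaging $t$-th powers over them gives
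\[
\tfrac12\,b^t\le\E_0e^{tL^{(\ell)}}=e^{-\ell t(1-t)\theta^2/2}.
\]
Thus $b\le2^{-1/t}e^{-\ell(1-t)D_0}$, which has nearly the optimal exponent when $t$ is small. The general argument is the same.

\subsection{Details of Sequential Thresholding}
The procedure needs $s$, the null distribution, and a statistic that orders blocks as the likelihood ratio does.

\begin{definition}\label{def:MLR}\emph{Monotone likelihood ratio.}
For each $\ell$, a real statistic $T^{(\ell)}$ of $Y_1,\dots,Y_\ell$ is given, and $L^{(\ell)}$ is an increasing function of it. This function need not be known.
\end{definition}

Given $m$, $\delta\in(0,1]$ and $\rho\in[1/2,1)$, the parameters of \cite[Alg.~2]{MN14} are
\begin{gather*}
K=\left\lceil\log_{\frac1{1-\rho}}\frac{2(n-s)}{\delta}\right\rceil,\qquad
\kappa=\frac{\rho^2n}{n+sK^2},\\
m_k=\lfloor k\kappa m\rfloor,\qquad
\gamma_k=\min\{\gamma:\P_0(T^{(m_k)}\le\gamma)\ge\rho\}.
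\end{gather*}
We assume $m_1\ge1$. The definitions give $m_k\ge km_1$ and
\begin{equation}\label{eqn:quant}
\P_0(T^{(m_k)}>\gamma_k)\le1-\rho\le\P_0(T^{(m_k)}\ge\gamma_k).
\end{equation}
This is all we use about the thresholds, and it holds whether or not the statistic has atoms.

\begin{algorithm}[h]
\caption{Sequential Thresholding \cite{MN14}}\label{alg:ST}
\begin{algorithmic}
\STATE $\S_1=\{1,\dots,n\}$
\FOR{$k=1,\dots,K$}
\STATE for each $i\in\S_k$, form $T_i^{(m_k)}$ from $m_k$ new samples
\STATE $\S_{k+1}=\{i\in\S_k:T_i^{(m_k)}>\gamma_k\}$
\ENDFOR
\STATE return $\hat\S=\S_{K+1}$
\end{algorithmic}
\end{algorithm}

\subsection{Ability of Sequential Thresholding}
Both guarantees depend on the budget only through the length $m_1$ of the first block.

\begin{thm}\label{thm:ST}\emph{Finite sample guarantees.}
Under Def.~\ref{def:MLR}, Alg.~\ref{alg:ST} has budget $m$, and the following hold.

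(a) For each $d\in(0,D_0)$ there is a $t>0$, depending only on $d$, $P_0$ and $P_1$, such that
\begin{equation}\label{eqn:a}
\P_e\le\frac\delta2+\frac{s\,(1-\rho)^{-1/t}}{e^{dm_1}-1}.
\end{equation}

(b) $\P_e\le\delta$ whenever
\begin{equation}\label{eqn:b}
m_1D_0-\sigma\sqrt{\frac{m_1}{1-\rho}}\ge\log\frac{4s}{\delta}.
\end{equation}
\end{thm}
\begin{proof}
The proof is in Appendix~\ref{app:ST}.
\end{proof}

Part (a) alone gives the optimal rate.

\begin{cor}\label{cor:ST}\emph{Success above the critical rate.}
Suppose $s\to\infty$, $s<n/(\log n)^2$ and
\[
\liminf_{n\to\infty}\frac{m}{\log s}>\frac1{D_0}.
\]
Then Alg.~\ref{alg:ST} with $\delta=1/\log s$ and $\rho=1-1/\sqrt{\log s}$ has $\P_e\to0$.
\end{cor}
\begin{proof}
Since $\rho\to1$, we have $K=o(\log n)$ and hence $\kappa\to1$. So we may fix $d<D_0$ and $\eta>0$ with $dm_1\ge(1+\eta)\log s$ for all large $n$. As $1-\rho=s^{-o(1)}$, the bound (\ref{eqn:a}) is at most $\delta/2+s^{-\eta+o(1)}$.
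\end{proof}

Together, Cor.~\ref{cor:LB} and Cor.~\ref{cor:ST} show that Sequential Thresholding is asymptotically optimal.

The proof used only $\delta\to0$, $\kappa\to1$ and $1-\rho=s^{-o(1)}$. These can be arranged whenever $s\to\infty$ and $p=s/n\to0$. Keep $\delta=1/\log s$ and take $1-\rho=s^{-p^{1/4}}/\sqrt{\log s}$. For large $n$ we have $K\le1+2p^{-1/4}\log n/\log s$, so
\[
K\sqrt p\le\sqrt p+2p^{1/4}\big(1+\log(1/p)\big)\to0
\]
and $\kappa\to1$. Optimality therefore holds throughout this range.

Part (b) gives the constant of \cite[Thm.~5]{MN14}, which is
\[
c_n=\kappa(D_0-\epsilon),\qquad
\epsilon=\frac{\sigma}{\sqrt{(1-\rho)\left(\kappa\log(s)/D_0-1\right)}}.
\]
As in \cite{MN14}, $c_n$ is assumed to be well defined and positive.

\begin{cor}\label{cor:cn}\emph{The constant of Malloy and Nowak.}
Let $m\ge\log(4s/\delta)/c_n$. Then $\P_e\le\delta$ in each of the following cases:
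\begin{enumerate}
\item $\kappa m$ is an integer, so that no block length is rounded;
\item $\log s\ge D_0^3/\big((1-\rho)\sigma^2\big)$;
\item $m\ge\log(4s/\delta)/c_n+1/\kappa$.
\end{enumerate}
\end{cor}
\begin{proof}
Put $a=\kappa m$, $r=a-m_1\in[0,1)$, $v=\sigma/\sqrt{1-\rho}$ and $\Lambda=\log(4s/\delta)$. The hypothesis reads $aD_0\ge\Lambda+a\epsilon$. Thus $a\ge\log(s)/D_0$, and since $\kappa\le\rho^2$ we get $a\epsilon\ge v\sqrt a/\rho$. Hence
\begin{align*}
m_1D_0-v\sqrt{m_1}&\ge\Lambda+(1/\rho-1)\,v\sqrt a-rD_0\\
&\ge\Lambda+\sigma\sqrt{(1-\rho)\log(s)/D_0}-rD_0.
\end{align*}
In the first two cases this gives (\ref{eqn:b}). In the third, the budget $m_1/\kappa$ falls under the first case and has the same $m_1$, so (\ref{eqn:b}) holds again.
\end{proof}

Because $P_0\ne P_1$ have a common support, $\sigma>0$. The second case therefore covers all large $s$, both for fixed $\rho$ and for the $\rho$ of Cor.~\ref{cor:ST}.

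\subsection{Need for the Two Corrections}\label{sec:corr}
Thm.~5 of \cite{MN14} asserts Cor.~\ref{cor:cn} with no condition on rounding. Its proof replaces $m_k$ by the larger number $k\kappa m$ in a negative exponent. For a counterexample, let the samples be Bernoulli with $P_0(1)=q$ and $P_1(1)=9/10$, let $T^{(\ell)}$ count the ones, and take
\[
s=10^5,\qquad\delta=1/20,\qquad\rho=1/2,\qquad m=28.
\]
As $q\to0$ and $n\to\infty$, we have $D_0\to\log10$, $\sigma\to0$, and $\kappa\to1/4$ from below. Then $\kappa\log(s)/D_0\to5/4$, so $\epsilon\to0$ and
\[
mc_n\to\log10^7>\log(8\cdot10^6)=\log(4s/\delta).
\]
The printed hypothesis thus holds for small $q$ and large $n$. But then $m_1=6$ and $\gamma_1=0$, so the first step drops each signal with probability $10^{-6}$. Consequently $\P_e\ge1-e^{-1/10}>0.09>\delta$.

Cor.~1 of \cite{MN14} asserts $\liminf\P_e>1/5$ even when $m/\log s\to1/D_0$. However, Cor.~\ref{cor:ST} gives $\P_e\to0$ with $m=(1+1/j)\log(s)/D_0$ for every fixed $j$. Letting $j$ grow slowly enough with $n$ yields $\P_e\to0$ and $m/\log s\to1/D_0$. The inequality in Cor.~\ref{cor:LB} must therefore be strict.

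\begin{thebibliography}{99}
\bibitem{MN14} M.~L. Malloy and R.~D. Nowak, ``Sequential testing for sparse recovery,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~12, 2014. arXiv:1212.1801.

\bibitem{MN11a} M.~Malloy and R.~Nowak, ``Sequential analysis in high-dimensional multiple testing and sparse recovery,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011. arXiv:1103.5991.

\bibitem{HCN} J.~Haupt, R.~M. Castro, and R.~Nowak, ``Distilled sensing: Adaptive sampling for sparse detection and estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp.~6222--6235, 2011.

\bibitem{MN11b} M.~Malloy and R.~Nowak, ``On the limits of sequential testing in high dimensions,'' in \emph{Proc. Asilomar Conf. Signals, Systems and Computers}, 2011. arXiv:1105.4540.

\bibitem{XF} Y.~Xing and G.~Fellouris, ``Signal recovery with multistage tests and without sparsity constraints,'' arXiv:2211.02764, 2022.

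\bibitem{Chernoff} H.~Chernoff, ``A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations,'' \emph{Ann. Math. Statist.}, vol.~23, pp.~493--507, 1952.

\bibitem{BVE} R.~Bruno, A.~Vandenbroucque, and A.~R. Esposito, ``Finite-sample binary hypothesis testing via R\'enyi divergences: Strong converse and local privacy,'' arXiv:2609.27617, 2026.

\bibitem{Kailath} T.~Kailath, ``The divergence and Bhattacharyya distance measures in signal selection,'' \emph{IEEE Trans. Commun. Technol.}, vol.~15, pp.~52--60, 1967.

\bibitem{BH} J.~Bretagnolle and C.~Huber, ``Estimation des densit\'es: risque minimax,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~47, pp.~119--137, 1979.

\bibitem{CH} T.~M. Cover and P.~E. Hart, ``Nearest neighbor pattern classification,'' \emph{IEEE Trans. Inf. Theory}, vol.~13, pp.~21--27, 1967.

\bibitem{Canonne} C.~L. Canonne, ``A short note on an inequality between KL and TV,'' arXiv:2202.07198, 2022.

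\bibitem{Castro} R.~M. Castro, ``Adaptive sensing performance lower bounds for sparse signal detection and support estimation,'' \emph{Bernoulli}, vol.~20, no.~4, pp.~2217--2246, 2014.

\bibitem{Wald} A.~Wald, \emph{Sequential Analysis}. New York: Wiley, 1947.
\end{thebibliography}

\appendices

\section{Proof of Theorem \ref{thm:LB}}\label{app:LB}
\begin{proof}
Let $A$ be the event that the rule puts a component in $\hat\S$. The expected number of mistakes is $R=(n-s)\P_0(A)+s\P_1(A^c)$. Mistakes at different components are independent, so $1-x\le e^{-x}$ gives $\P_e\ge1-e^{-R}$.

Write $L=L^{(N)}$ and $V=n-s+se^L$. By (\ref{eqn:wald}), $\E_0V=n$ and
\[
R=\E_0\big[(n-s)\1_A+se^L\1_{A^c}\big]\ge\E_0\frac{(n-s)\,se^L}{V},
\]
since $\min\{x,y\}\ge xy/(x+y)$ for $x,y>0$. Applying Jensen's inequality twice, and then (\ref{eqn:wald}),
\begin{align*}
\log R&\ge\log\big(s(n-s)\big)+\E_0L-\E_0\log V\\
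&\ge\log\frac{s(n-s)}{n}-D_0\,\E_0N.
\end{align*}
This is (\ref{eqn:LB}) for $h=0$. Exchanging $(P_0,n-s,A)$ with $(P_1,s,A^c)$ gives it for $h=1$.

By (\ref{eqn:budget}), $\E_hN\le m$ for some $h$. As $s\le n/2$, it follows that $R\ge(s/2)e^{-mD_{\mathrm{KL}}}$, which is at least $\delta$ under the stated condition.
\end{proof}

\section{Proof of Theorem \ref{thm:ST}}\label{app:ST}
\begin{proof}
By (\ref{eqn:quant}), a null component survives $k$ steps with probability at most $(1-\rho)^k$. The expected total number of samples is therefore at most
\[
\kappa m\sum_{k=1}^Kk\big(n(1-\rho)^{k-1}+s\big)\le\kappa m\Big(\frac n{\rho^2}+sK^2\Big)\le nm.
\]
Let $\beta_k=\P_1(T^{(m_k)}\le\gamma_k)$, which is positive since the supports agree. A union bound and the choice of $K$ give
\begin{equation}\label{eqn:union}
\P_e\le\frac\delta2+s\sum_{k=1}^K\beta_k.
\end{equation}

Fix $k$, and write $T=T^{(m_k)}$ and $L=L^{(m_k)}$. For any block $y$ with $T(y)\ge\gamma_k$, monotonicity gives
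\[
\beta_k=\E_0\big[e^L\1\{T\le\gamma_k\}\big]\le e^{L(y)}.
\]
By (\ref{eqn:quant}), such blocks have null probability at least $1-\rho$. Averaging over them shows that, for every nondecreasing $\phi\ge0$,
\begin{equation}\label{eqn:key}
(1-\rho)\,\phi(\log\beta_k)\le\E_0\,\phi(L).
\end{equation}

(a) For $0<t\le1$, the quotient $(e^{tZ_1}-1)/t$ lies between $Z_1$ and $e^{Z_1}-1$. By dominated convergence its null mean tends to $-D_0$ as $t\to0$. So we may fix $t>0$ with $\E_0e^{tZ_1}\le1-td\le e^{-td}$. Taking $\phi(x)=e^{tx}$ in (\ref{eqn:key}) gives $(1-\rho)\beta_k^t\le e^{-tdm_k}$, and hence
\[
\beta_k\le(1-\rho)^{-1/t}e^{-kdm_1}.
\]
Summing in (\ref{eqn:union}) proves (\ref{eqn:a}).

(b) Take $\phi(x)=(\max\{x+m_kD_0,0\})^2$. The right side of (\ref{eqn:key}) is at most $\mathrm{var}_0(L)=m_k\sigma^2$, so
\[
\log\beta_k\le-m_k\left(D_0-\frac{\sigma}{\sqrt{(1-\rho)m_k}}\right)\le-k\log\frac{4s}{\delta}.
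\]
The last step uses $m_k\ge km_1$ and (\ref{eqn:b}), by which the bracket is at least $\log(4s/\delta)/m_1$. Thus $s\sum_k\beta_k\le s\sum_{k\ge1}(\delta/4s)^k\le\delta/3$, and (\ref{eqn:union}) gives $\P_e\le\delta$.
\end{proof}

\end{document}
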